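\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\begin{center}
{\bf\Large Circle actions and $\Q/\Z$-torsion in the odd-degree homology of discrete diffeomorphism groups}
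\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every $n\ge2$, we find $\Q/\Z$-summands in infinitely many integral homology groups of the discrete group of volume-preserving diffeomorphisms of $S^n$. For odd $n\geq5$, their number in degree $4j-1$ is at least the number of partitions of $j$. Rotations account for only polynomially many of them, and the rest come from non-linear circle actions. We also find $\Q/\Z$ in every degree $4j-1$ for all odd-dimensional spherical space forms, and for all closed symplectic manifolds with a Hamiltonian circle action. For odd spheres, our summands vanish in the homology of the full diffeomorphism group.
\end{abstract}

\begin{center}
{\bf MSC 2020}\\
57S05, 57R20, 57R32, 57S15, 58D05, 20J06
\end{center}

\tableofcontents

\section{Introduction}\label{sec1}

The homology of a compact Lie group, regarded as a discrete group, contains divisible torsion. This torsion comes from finite cyclic subgroups and is detected by the Cheeger--Chern--Simons classes \cite{CS,Mil}. Nosaka \cite{Nos} recently found the same phenomenon in diffeomorphism groups. He proved that the third homology of the volume-preserving diffeomorphism group of $S^3$ contains $(\Q/\Z)^2$. He also obtained $\Q/\Z$ for some spherical $3$-manifolds, and for the symplectomorphism groups of $\C P^1$, $\C P^2$ and $\C P^1\times\C P^1$. These results concern degree three. Their proofs use the homotopy type of the group, which is why the manifolds have dimension at most four.

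The aim of this paper is to remove the restrictions on the degree and on the dimension, and to show that higher-dimensional spheres carry far more torsion than their isometry groups explain.

For a form $\lambda$ on a closed manifold $M$, let $\Diff_\lambda(M)$ be the group of diffeomorphisms preserving $\lambda$. The letter $v$ always denotes a volume form, and $H^{\gr}_*(G)$ is the integral homology of $G$ as a discrete group. Consider the graded polynomial algebra
\[
P_n:=\begin{cases}
\R[p_1,\dots,p_{n/2}] & n\text{ even},\\
\R[e,p_1] & n=3,\\
\R[e,p_1,p_2,p_3,\dots] & n\ge5\text{ odd},
\end{cases}
\qquad |p_i|=4i,\quad |e|=n+1,
\]
and put
\[
r_n(k):=\dim P_n^{2k},\qquad b_n(k):=\dim H^{2k}(B\SO(n+1);\R).
\]
Thus $r_n(k)\ge b_n(k)$, with equality if $n$ is even or $n=3$.

Our main results are the following three theorems.

\begin{thm}[Sphere case]\label{main1}
Let $n\ge2$ and $k\ge1$, and let $v$ be the round volume form of $S^n$.
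\begin{enumerate}[(i)]
\item $H^{\gr}_{2k-1}(\Diff_v(S^n))$ contains $(\Q/\Z)^{r_n(k)}$. In particular, for odd $n\ge5$, the number of copies of $\Q/\Z$ in degree $4j-1$ is at least the number of partitions of $j$.
\item The subgroup generated by the homology of the finite cyclic subgroups of $\SO(n+1)$ is isomorphic to $(\Q/\Z)^{b_n(k)}$. For $n=2,3$, it contains the image of the homology of every finite cyclic subgroup of $\Diff_v(S^n)$.
\end{enumerate}
\end{thm}

\begin{thm}[Spherical geometry]\label{main2}
Let $n\ge3$ be odd, let $\Gamma\subset\SO(n+1)$ be any finite group acting freely on $S^n$, and let $M:=S^n/\Gamma$ carry the induced volume form $v$. Then $H^{\gr}_{4j-1}(\Diff_v(M))$ contains $\Q/\Z$ for every $j\ge1$. If $\Gamma$ is cyclic, then $H^{\gr}_{2k-1}(\Diff_v(M))$ contains $(\Q/\Z)^{b_n(k)}$ for every $k\ge1$.
\end{thm}

\begin{thm}[Symplectic case]\label{main3}
Let $(M,\omega)$ be a closed symplectic manifold with a nontrivial Hamiltonian circle action.
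\begin{enumerate}[(i)]
\item $H^{\gr}_{4j-1}(\Ham(M,\omega))$ contains $\Q/\Z$ for every $j\ge1$. If $H^1(M;\R)=0$, the same holds for $\Diff_\omega(M)$.
\item Let $\omega$ be the Fubini--Study form on $\C P^n$, with any $n\ge1$. Then $H^{\gr}_{2k-1}(\Diff_\omega(\C P^n))$ contains $(\Q/\Z)^s$, where $s$ is the number of partitions of $k$ with all parts in $\{2,\dots,n+1\}$.
\end{enumerate}
\end{thm}

The case $(n,k)=(3,2)$ of Theorem~\ref{main1}(i) is \cite[Theorem~1.1]{Nos}, and Theorems~\ref{main2} and~\ref{main3} contain \cite[Theorems~1.2 and~1.3]{Nos}. Table~\ref{tab} lists some of the ranks.

\begin{table}[htbp]
\centering
\begin{tabular}{lrrrrrr}
\hline
degree $2k-1$ & 3 & 7 & 11 & 15 & 19 & 39\\ \hline
$r_3(k)=b_3(k)$ & 2 & 3 & 4 & 5 & 6 & 11\\
$b_5(k)$ & 1 & 2 & 3 & 4 & 5 & 14\\
$r_5(k)$ & 1 & 2 & 4 & 6 & 9 & 63\\ \hline
\end{tabular}
\caption{Numbers of copies of $\Q/\Z$ for $S^3$ and $S^5$.}\label{tab}
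\end{table}

\noindent\textbf{Proof strategy.}
Let $G$ be one of these groups, and suppose that an integral class of degree $2k$ on $BG$ becomes zero in the real cohomology of the discrete group. It is then the Bockstein of an $\R/\Z$-valued group cocycle. The values of this cocycle on the roots of unity in a circle $S^1\to G$ depend only on the restriction of the original class to $BS^1$. So we need enough such classes, and enough circles to tell them apart. The homotopy type of $G$ plays no role.

For spheres, we use the Euler class and the topological Pontryagin classes of the fibrewise cone. An invariant volume form makes all of them vanish on flat bundles. Rotations see only finitely many independent classes. To separate the others, we construct circle actions on $S^5$ by iterated branched covers, with arbitrarily many parameters. Their $L$-classes satisfy an explicit recursion, from which we deduce that no polynomial relation holds. A twisting construction carries this to higher odd dimensions.

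In the symplectic case we use fibre integrals of the coupling class. The point is to show that their periods are finitely generated, even if $[\omega]$ is irrational.

\medskip
\noindent\textbf{Further results and relation to earlier work.}
Corollary~\ref{contact} treats the strict contactomorphism groups of all odd spheres. Nosaka \cite{Nos} left open whether his $(\Q/\Z)^2$ survives in the homology of the orientation-preserving group $\Diff^+(S^3)$. Theorem~\ref{die} shows that it maps to zero, as does the torsion coming from any circle action without fixed points.

The detection argument is the one familiar from Lie groups \cite{CS,Mil}, which \cite{Nos} uses in degree three. The vanishing of the Euler class in the presence of an invariant measure is due to Hirsch and Thurston \cite{HT}. For the Pontryagin classes we use Bott's argument \cite{Bott}, in the form known for measured foliations \cite{Hur}. Galatius and Randal-Williams \cite{GRW} proved that the topological Pontryagin classes are algebraically independent, by means of actions of $\Z/p$ and $\Z/p^\infty$ on spheres for large primes $p$. We use circle actions in order to reach all primes at once, and we follow their method of computing the $L$-class of a cone from the signature theorem. The symplectic classes are Reznikov's \cite{Rez}, in the topological form used by K\k{e}dra and McDuff \cite{KM}.

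Apart from Theorem~\ref{main1}(ii), the three main theorems give lower bounds. We do not determine the whole torsion subgroup, even for $S^3$; see Section~\ref{question}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} contains the detection lemma and the vanishing of the characteristic classes. Section~\ref{sec3} constructs the non-linear actions, with one gluing argument deferred to Appendix~\ref{app}. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{sec4}, and Theorem~\ref{main3} in Section~\ref{sec5}. Section~\ref{sec6} concerns the full diffeomorphism group.

\medskip
\noindent\textbf{Conventions.}
Diffeomorphism groups carry the $C^\infty$ topology, and $G^\delta$ is $G$ made discrete. For a group $G$ acting on $M$, we write $\pi:E\to BG$ for the universal $M$-bundle and $\pi_!$ for integration along its fibres. The pullback of $E$ to a space $Z$ is $E_Z$. The manifold $M$ is always closed, connected and oriented. A subgroup isomorphic to $(\Q/\Z)^r$ is divisible, so it is always a direct summand.

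\section{Characteristic classes and the detection of torsion}\label{sec2}

Section~\ref{sec21} recalls the homology of the group of roots of unity. Section~\ref{sec22} reduces the detection of torsion to a computation on $BS^1$, and Section~\ref{sec23} supplies the classes needed for spheres.

\subsection{Review of the homology of cyclic groups}\label{sec21}

Let $\mu\subset S^1$ be the group of roots of unity, let $\mu_m$ be its subgroup of order $m$, and let $u\in H^2(BS^1;\Z)$ be the standard generator. Since $\mu$ is locally finite, the Bockstein
\[
\beta:H^{2k-1}(B\mu;\R/\Z)\longrightarrow H^{2k}(B\mu;\Z)
\]
is bijective. The class $u^k$ generates $H^{2k}(B\mu_m;\Z)\cong\Z/m$ for each $m$. Hence evaluation of $\beta^{-1}(u^k)$ is an isomorphism $H^{\gr}_{2k-1}(\mu)\cong\Q/\Z$, which we use as an identification.

More generally, let $T$ be a torus with torsion subgroup $T_{\rm tor}$. The map $BT_{\rm tor}\to BT$ is an isomorphism on homology with $\Q/\Z$-coefficients, so there is a natural isomorphism
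\begin{equation}\label{torus}
H^{\gr}_{2k-1}(T_{\rm tor})\cong H_{2k}(BT;\Z)\otimes\Q/\Z .
\end{equation}

A \emph{circle in $G$} is a homomorphism $\gamma:S^1\to G$ given by a smooth action. Its restriction to $\mu$ induces
\[
\theta_\gamma:\Q/\Z\longrightarrow H^{\gr}_{2k-1}(G).
\]
By averaging and Moser's theorem, every smooth circle action on $M$ is conjugate in $\Diff^+(M)$ to a circle in $\Diff_v(M)$.

\subsection{A detection lemma}\label{sec22}

For a space $X$, let $H^*_{\rm f}(X)\subset H^*(X;\R)$ be the real span of the integral classes. It is a subalgebra, and it is preserved by pullback and by integration along closed oriented fibres. A class $c$ lies in $H^*_{\rm f}(X)$ exactly when its periods on integral cycles form a finitely generated group. Indeed, a basis $\lambda_1,\dots,\lambda_s$ of the period group gives an expression
\begin{equation}\label{expand}
c=\sum_i\lambda_ic_i,\qquad c_i\text{ integral},\quad \lambda_i\text{ linearly independent over }\Q .
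\end{equation}

\begin{defn}
Let $\VV^*(G)$ be the kernel of $H^*_{\rm f}(BG)\to H^*(BG^\delta;\R)$. It is an ideal of $H^*_{\rm f}(BG)$. For a circle $\gamma$ in $G$ and $c\in\VV^{2k}(G)$, define $\langle\gamma,c\rangle\in\R$ by $\gamma^*c=\langle\gamma,c\rangle u^k$.
\end{defn}

\begin{lem}[Detection]\label{detect}
Let $\gamma_1,\dots,\gamma_r$ be circles in $G$ such that the functionals $\langle\gamma_i,-\rangle$ on $\VV^{2k}(G)$ are linearly independent over $\Q$. Then
\[
\Theta:=\theta_{\gamma_1}+\dots+\theta_{\gamma_r}:(\Q/\Z)^r\longrightarrow H^{\gr}_{2k-1}(G)
\]
has finite kernel, and its image is isomorphic to $(\Q/\Z)^r$.
\end{lem}

\begin{proof}
Expand $c\in\VV^{2k}(G)$ as in \eqref{expand}. Evaluating on integral cycles of $BG^\delta$ shows that each $c_i$ lies in $\VV^{2k}(G)$. So $\VV^{2k}(G)$ is spanned by the integral classes it contains. By the hypothesis, we can therefore choose $c_1,\dots,c_r\in H^{2k}(BG;\Z)$ which vanish in $H^{2k}(BG^\delta;\R)$ and for which the integer matrix $m_{ij}:=\langle\gamma_j,c_i\rangle$ is nonsingular.

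On $BG^\delta$, each $c_i$ is the Bockstein of a class $\hat c_i\in H^{2k-1}(BG^\delta;\R/\Z)$. By naturality, $\hat c_i$ restricts along $\gamma_j|_\mu$ to $m_{ij}\,\beta^{-1}(u^k)$. Thus $\Theta$ followed by evaluation of $(\hat c_1,\dots,\hat c_r)$ is the endomorphism $(m_{ij})$ of $(\Q/\Z)^r$, which has finite kernel. Finally, the quotient of $(\Q/\Z)^r$ by a finite subgroup is isomorphic to $(\Q/\Z)^r$.
\end{proof}

We mostly use the lemma in the following form. Let $\mathcal F$ be a family of circles, and let $V\subset\VV^{2k}(G)$ be a subspace of dimension $r$ in which every nonzero element is nonzero on some member of $\mathcal F$. Then the hypothesis holds for suitable $\gamma_1,\dots,\gamma_r\in\mathcal F$.

\subsection{Flat bundles with an invariant volume form}\label{sec23}

Let $T_\pi$ denote the vertical tangent bundle of $E$.

\begin{lem}\label{bott}
Let $G=\Diff_v(M)$ and $c\in H^*(BG;\R)$. If $\pi^*c$ lies in the ideal of $H^*(E;\R)$ generated by the classes $p_i(T_\pi)$, $i\ge1$, then $c$ vanishes on $BG^\delta$.
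\end{lem}

\begin{proof}
By Thom's theorem, it suffices to show that $c$ vanishes for every flat bundle $E_B\to B$ over a closed manifold with holonomy in $G$. Let $\mathcal J$ be the ideal of forms on $E_B$ that vanish on the leaves of the horizontal foliation. The form $v$ extends to a closed form $\tilde v$ on $E_B$, which is locally a product of $\dim M$ independent $1$-forms in $\mathcal J$. Hence $\tilde v\wedge\mathcal J=0$.

The bundle $T_\pi$ is the normal bundle of the foliation. The curvature of a Bott connection on it has entries in $\mathcal J$, so $p_i(T_\pi)\cdot[\tilde v]=0$ for all $i\geq 1$. Therefore
\[
c\int_Mv=\pi_!\bigl(\pi^*c\cdot[\tilde v]\bigr)=0 .\qedhere
\]
\end{proof}

The fibrewise open cone of an oriented $S^n$-bundle is a topological $\R^{n+1}$-bundle $C$ with a zero section. It has an integral Euler class $e$, which we use for odd $n$, and rational Pontryagin classes $p_i$ for all $i\ge1$. The latter come from $B\mathrm{STop}$, whose homology is finitely generated in each degree \cite[Essay~V]{KS}. So all these classes lie in $H^*_{\rm f}(B\Diff^+(S^n))$. On $B\SO(n+1)$ they restrict to the usual classes.

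\begin{prop}\label{vanish}
The classes $e$ and $p_i$, $i\ge1$, lie in $\VV^*(\Diff_v(S^n))$.
\end{prop}

\begin{proof}
The total space of $C$ deformation retracts to the zero section, so its vertical tangent microbundle is isomorphic to the pullback of $C$. On the complement $E\times\R$ of the zero section, this microbundle is $T_\pi\oplus\R$. Hence $\pi^*p_i=p_i(T_\pi)$ for all $i$. Also $\pi^*e=0$. Now apply Lemma~\ref{bott}.
\end{proof}

\begin{rem}
Proposition~\ref{vanish} contradicts a remark in the arXiv version of \cite{Nar}, according to which these classes remain nonzero for volume-preserving holonomy. We use \cite{Nar} only for the full diffeomorphism group.
\end{rem}

\section{Non-linear circle actions on odd spheres}\label{sec3}

The key result of this section is the following.

\begin{prop}\label{key}
Let $n\ge5$ be odd. For every nonzero homogeneous $F\in P_n$, there is a smooth circle action $\gamma$ on the standard sphere $S^n$, without fixed points, such that $\gamma^*F\ne0$.
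\end{prop}

For an action $\gamma$ on $S^{2m-1}$, let $e_\gamma\in\Z u^m$ be the Euler class of the cone bundle over $BS^1$, and let $L_\gamma\in\Q[[u^2]]$ be its total Hirzebruch $L$-class. Put
\[
\phi(u):=u\coth u=1+\tfrac13u^2+\cdots .
\]
The coefficient of $u^{2k}$ in $\phi$ is $2^{2k}B_{2k}/(2k)!$, where $B_{2k}$ is the Bernoulli number, so it is never zero. A linear action with weights $w_i$ has $L_\gamma=\prod_i\phi(w_iu)$.

If $\gamma$ has no fixed points, then $e_\gamma\ne0$. This follows from the Gysin sequence, because the rational equivariant cohomology of the sphere is that of the orbit space and is finite-dimensional.

\subsection{Iterated branched covers}\label{sec31}

Call a sequence $\ba=(a_1,\dots,a_N)$ of positive integers \emph{admissible} if
\[
a_j\equiv1 \pmod{a_1\cdots a_{j-1}}\qquad\text{for all }j .
\]
We allow $N=0$, and we write $A:=a_1\cdots a_N$. The entries of an admissible sequence are pairwise coprime. Choose linear forms $\ell_1,\dots,\ell_N$ on $\C^m$ such that any $m$ or fewer of them are linearly independent. Define
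\[
V:=\{(\xi,z)\in\C^m\times\C^N\mid z_j^{a_j}=\ell_j(\xi)\text{ for all }j\},\qquad
\Sigma_m(\ba):=V\cap\{|\xi|=1\}.
\]
At a point of $V\setminus\{0\}$, at most $m-1$ of the forms vanish, and the corresponding $z_j$ are part of a system of local coordinates. So $V$ is a complete intersection which is smooth away from the origin, and $\Sigma_m(\ba)$ is diffeomorphic to its link. We orient $\Sigma_m(\ba)$ as the boundary of $V\cap\{|\xi|\le1\}$. The circle acts on it without fixed points by
\[
t\cdot(\xi,z)=(t^A\xi,\ t^{A/a_1}z_1,\dots,t^{A/a_N}z_N).
\]
These manifolds were studied by Hamm \cite{Ham2}. Everything below holds for any choice of the forms.

\begin{lem}\label{sphere}
For admissible $\ba$, the manifold $\Sigma_3(\ba)$ is diffeomorphic to $S^5$.
\end{lem}

\begin{proof}
We may assume $N\geq1$. The subgroup $\mu_{a_i}\subset S^1$ rotates $z_i$ faithfully and fixes the other coordinates. Given a prime $p$, choose $j$ with $p\nmid A/a_j$. Then
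\[
\Sigma_3(\ba)/\mu_{A/a_j}=\{(\xi,z_j)\mid |\xi|=1,\ z_j^{a_j}=\ell_j(\xi)\}\cong S^5 .
\]
The group $\mu_{A/a_j}$ has order prime to $p$, and it acts trivially on homology because it lies in $S^1$. By transfer, $\Sigma_3(\ba)$ has the mod $p$ homology of $S^5$. As this holds for every $p$, it is a homology sphere.

The link of an isolated complete intersection singularity of dimension $m$ is $(m-2)$-connected \cite{Ham1}. So $\Sigma_3(\ba)$ is a homotopy $5$-sphere, and every such manifold is diffeomorphic to $S^5$ \cite{Sma,KeM}.
\end{proof}

\subsection{Equivariant null-bordisms and $L$-classes}\label{sec32}

Let $W$ be a compact oriented smooth $S^1$-manifold of dimension $2m$ with finitely many fixed points, none on the boundary. Set
\[
I(W):=\sum_{x\in W^{S^1}}\ \prod_{i=1}^m\coth(w_{x,i}u)\ \in\Q((u)).
\]
Here the $w_{x,i}$ are the weights of $T_xW$, with signs compatible with the orientation.

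We define power series $\LL_m(\ba)(u)$ by $\LL_1(\ba)=\phi(u)$, by $\LL_m(\emptyset)=\phi(u)^m$, and for $m\ge2$ by
\begin{equation}\label{rec}
\begin{split}
\LL_m(\ba,a)(u)={}&\LL_{m-1}(\ba)(au)\,\phi(Au)\\
&+a^{m-1}\bigl[\LL_m(\ba)(u)-\LL_{m-1}(\ba)(u)\,\phi(Au)\bigr].
\end{split}
\end{equation}
In this formula $A$ is the product of the entries of $\ba$, not including $a$. Each $\LL_m(\ba)$ is even and has constant term $1$. Its coefficients are polynomials in the $a_j$, so it is defined for arbitrary real sequences.

\begin{prop}\label{bord}
For admissible $\ba$, the oriented $S^1$-manifold $\Sigma_m(\ba)$ is the boundary of a manifold $W$ as above with
\[
I(W)=\frac{\LL_m(\ba)}{A^{m-1}u^m}.
\]
\end{prop}

The proof is a gluing construction, given in Appendix~\ref{app}.

\begin{lem}\label{sign}
For admissible $\ba$, the action $\gamma$ on $\Sigma_3(\ba)\cong S^5$ has $e_\gamma=A^2u^3$ and $L_\gamma=\LL_3(\ba)$.
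\end{lem}

\begin{proof}
Take $W$ from Proposition~\ref{bord}, and attach the cone on its boundary. This gives a closed oriented topological $6$-manifold $X$ with a circle action. Let $\pi:E\to BS^1$ be the associated $X$-bundle, and let $T_\pi$ be its vertical tangent microbundle. We compute $\pi_!L(T_\pi)$ in two ways.

The restriction of $E$ to $\C P^j$ is a closed topological manifold. Its signature is zero, since the base is simply connected and the fibre has signature zero \cite{CHS}. The signature theorem, which holds for topological manifolds \cite{KS}, gives
\[
\bigl\langle L(\C P^j)\cdot\pi_!L(T_\pi),[\C P^j]\bigr\rangle=0\qquad(j\ge0).
\]
By induction on $j$, every coefficient of $\pi_!L(T_\pi)$ vanishes.

On the other hand, the complement of the finite set $X^{S^1}$ has finite-dimensional rational equivariant cohomology. After inverting $u$, every class on $E$ is therefore a combination of the Thom classes of the fixed points. This gives the localization formula $\pi_!y=\sum_x y|_x/e(T_xX)$. The cone point enters with the reversed orientation, so
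\[
0=\pi_!L(T_\pi)=I(W)-L_\gamma/e_\gamma .
\]
Both $L_\gamma$ and $\LL_3(\ba)$ have constant term $1$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{sec33}

The classes $L_1,L_2,\dots$ are polynomial generators of $\R[p_1,p_2,\dots]$, so we may write $F=F(e,L_1,\dots,L_K)$ with $K\geq 1$. We regard $F$ as a function of a monomial $\varepsilon u^m$ and an even power series, where $n=2m-1$. Since $F$ is homogeneous, its vanishing is preserved when $u$ is rescaled. It is also preserved under coefficientwise limits.

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $F\ne0$ vanishes on all actions without fixed points. Since $e_\gamma\ne0$ for these actions, we may divide by a power of $e$ and assume that $F_0:=F|_{e=0}$ is nonzero. We derive a contradiction by induction on $n$.

\smallskip\noindent
\textbf{Case 1: $n=5$.}
By Lemma~\ref{sign},
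\begin{equation}\label{ident}
F\bigl(A^2u^3,\LL_3(\ba)\bigr)=0
\end{equation}
for all admissible $\ba$ of length $2K+1$. The left side is a polynomial in the $a_j$, and each entry of an admissible sequence can be chosen in infinitely many ways once the previous entries are fixed. So \eqref{ident} holds for all real sequences of this length. We apply it to $(\bs,a)$, where
\[
\bs=(s_1,s_1^{-1},\dots,s_K,s_K^{-1}),\qquad s_i>0,\quad a>0 .
\]

If the entries of $\ba$ have product $1$, two applications of \eqref{rec} give
\begin{align*}
\LL_2(\ba,s)&=\phi(su)\phi(u)+s\bigl[\LL_2(\ba)-\phi(u)^2\bigr],\\
\LL_2(\ba,s,s^{-1})&=\phi(u/s)\phi(su)+\LL_2(\ba)-\phi(u)^2 .
\end{align*}
Hence
\begin{equation}\label{L2}
\LL_2(\bs)=\phi(u)^2+\sum_{i=1}^K\bigl[\phi(s_iu)\phi(u/s_i)-\phi(u)^2\bigr].
\end{equation}

Let $\lambda(\ba)$ be the coefficient of $u^2$ in $\LL_3(\ba)$. By \eqref{rec}, we have $\lambda(\ba,a)=a^2\lambda(\ba)+(1-a^2)A^2/3$. As $\lambda(\emptyset)=1$, it follows that
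\[
\lambda(\ba)=A^2\Bigl(1+\frac13\sum_j(a_j^{-2}-1)\Bigr),
\qquad
\lambda(\bs)=1+\frac13\sum_i(s_i^2+s_i^{-2}-2).
\]
By \eqref{L2}, $\lambda(\bs)$ is also the coefficient of $u^2$ in $\LL_2(\bs)\phi(u)$. So the series $R:=\LL_3(\bs)-\LL_2(\bs)\phi(u)$ is divisible by $u^4$.

Now replace $u$ by $u/a$ in \eqref{ident} for the sequence $(\bs,a)$. The first argument becomes $u^3/a$. By \eqref{rec}, the second becomes
\[
\LL_2(\bs)(u)\,\phi(u/a)+a^2R(u/a).
\]
Letting $a\to\infty$, we obtain $F_0(\LL_2(\bs))=0$ for all $s_1,\dots,s_K>0$.

By \eqref{L2}, the coefficient of $u^{2k}$ in $\LL_2(\bs)$ is a constant plus $\sum_if_k(s_i)$, where $f_k(s)$ is the coefficient of $u^{2k}$ in $\phi(su)\phi(u/s)$. The Laurent polynomial $f_k$ has degree exactly $2k$, because $B_{2k}\ne0$. Thus $f_1',\dots,f_K'$ are linearly independent, and the Jacobian $\det(f_k'(s_i))$ is nonzero at some point. So the coefficients of $u^2,\dots,u^{2K}$ in $\LL_2(\bs)$ fill an open subset of $\R^K$. This forces $F_0=0$, a contradiction.

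\smallskip\noindent
\textbf{Case 2: from $n$ to $n+2$.}
Assume the proposition for $S^n$, and let $F\in P_{n+2}$ be as above. Let $\gamma$ be an action on $S^n$ without fixed points. We use a classical twisting construction (cf.\ \cite{Bre}). Define a diffeomorphism of $S^n\times S^1$ by $\psi(y,s):=(\gamma(s)y,s)$, and put
\[
\Sigma_b:=(S^n\times D^2)\cup_{\psi^b}(D^{n+1}\times S^1)\qquad(b\ge1).
\]
The circle acts by $t(y,z)=(\gamma(t)^by,tz)$ on the first piece and by $t(x,s)=(x,ts)$ on the second. The map $\psi^b$, from the boundary of the second piece to that of the first, is equivariant. So we get a smooth action on $\Sigma_b$ without fixed points.

We claim that $\Sigma_b$ is the standard sphere for infinitely many $b$. The oriented frame bundle of $S^n$ is homotopy equivalent to $\SO(n+1)$, which has fundamental group $\Z/2$. So the loop $\gamma^2$ is homotopic in $\Diff^+(S^n)$ to a loop of diffeomorphisms fixing a disc pointwise. Hence $\psi^2$ is isotopic to a diffeomorphism supported in an $(n+1)$-disc. The group $\pi_0\Diff_\partial(D^{n+1})$ is isomorphic to the group of homotopy $(n+2)$-spheres \cite{Cerf}, which is finite \cite{KeM}. Thus some power of $\psi$ is isotopic to the identity, which proves the claim.

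Let $C$ be the closed cone on $S^n$, with the action induced by $\gamma^b$. Coning extends $\psi^b$ to an equivariant homeomorphism $D^{n+1}\times S^1\to C\times S^1$. So $\Sigma_b$ is equivariantly homeomorphic to $\partial(C\times D^2)$, and its cone to $C\times D^2$. Its Euler class and $L$-class are therefore
\[
e_\gamma(bu)\,u\qquad\text{and}\qquad L_\gamma(bu)\,\phi(u).
\]
The polynomial $F$ vanishes on this pair for infinitely many $b$. Replacing $u$ by $u/b$ and letting $b\to\infty$ gives $F_0(L_\gamma)=0$. As $\gamma$ was arbitrary and $F_0$ is a nonzero homogeneous element of $P_n$, this contradicts the proposition for $S^n$.
\end{proof}

\section{Applications to the homology of $\Diff_v(M)$}\label{sec4}

We now combine Sections~\ref{sec2} and~\ref{sec3}.

\subsection{Proof of Theorem~\ref{main1}}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $G:=\Diff_v(S^n)$, and let $T\subset\SO(n+1)$ be a maximal torus.

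\smallskip\noindent
\textbf{(ii)}
The Euler and Pontryagin classes generate $H^*(B\SO(n+1);\R)$. By Proposition~\ref{vanish}, some subspace of $\VV^{2k}(G)$ therefore maps isomorphically onto $H^{2k}(B\SO(n+1);\R)$. A nonzero element of this space restricts to a nonzero polynomial on the Lie algebra of $T$. Such a polynomial is nonzero at some lattice point, that is, on some circle in $T$. For odd $n$ we may take a circle all of whose weights are nonzero, so that it has no fixed points. By Lemma~\ref{detect}, circles in $T$ generate a subgroup
\[
D\cong(\Q/\Z)^{b_n(k)}\quad\text{of}\quad H^{\gr}_{2k-1}(G).
\]

Let $D'\supset D$ be the image of $H^{\gr}_{2k-1}(T_{\rm tor})$. Inner automorphisms of $G$ act trivially on its homology. By \eqref{torus}, $D'$ is thus a quotient of the Weyl group coinvariants of $H_{2k}(BT;\Z)\otimes\Q/\Z$. These coinvariants are isomorphic to $(\Q/\Z)^{b_n(k)}$. The divisible subgroup $D$ is a direct summand of $D'$, and comparing the numbers of copies of $\Z/p^\infty$ for each $p$ gives $D'=D$. Every finite cyclic subgroup of $\SO(n+1)$ is conjugate into $T$, so the first assertion follows.

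Now let $n=2$ or $3$, and let $g\in G$ have finite order. There is a diffeomorphism $h$ with $hgh^{-1}\in\SO(n+1)$, by uniformization for $n=2$ and by \cite{DL} for $n=3$. Composing with a reflection, we may assume that $h$ preserves orientation. The forms $h_*v$ and $v$ are invariant under $hgh^{-1}$ and have the same integral. By the equivariant Moser theorem, we may therefore take $h\in G$. This proves the second assertion.

\smallskip\noindent
\textbf{(i)}
If $n$ is even or $n=3$, then $r_n(k)=b_n(k)$ and we are done. Let $n\ge5$ be odd. Proposition~\ref{vanish} gives a linear map $P_n^{2k}\to\VV^{2k}(G)$. By Proposition~\ref{key}, every nonzero element of $P_n^{2k}$ is nonzero on some circle in $G$ without fixed points. In particular the map is injective, and Lemma~\ref{detect} applies with $r=r_n(k)$. Finally, the monomials of degree $4j$ in the $p_i$ correspond to the partitions of $j$.
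\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $G:=\Diff_v(M)$, and let $\widetilde G\subset\Diff_v(S^n)$ be the group of all lifts of its elements. Then $\widetilde G/\Gamma=G$. In the spectral sequence of this extension, all rows above the bottom one are killed by $|\Gamma|$. So the kernel of $H^{\gr}_q(\widetilde G)\to H^{\gr}_q(G)$ is killed by $|\Gamma|^q$.

Suppose that $\gamma_1,\dots,\gamma_r$ are circles in $\SO(n+1)$ which commute with $\Gamma$ and satisfy the hypothesis of Lemma~\ref{detect} for $\Diff_v(S^n)$. They lie in $\widetilde G$, and the map $(\Q/\Z)^r\to H^{\gr}_{2k-1}(\widetilde G)$ has finite kernel, because its composite to $H^{\gr}_{2k-1}(\Diff_v(S^n))$ does. The kernel of the composite to $H^{\gr}_{2k-1}(G)$ then has finite exponent, so it is finite too. Hence $H^{\gr}_{2k-1}(G)$ contains $(\Q/\Z)^r$.

By the classification of free orthogonal actions \cite[Chapter~7]{Wolf}, $\Gamma$ is conjugate into $\UU(m)$, where $n=2m-1$. So it commutes with a circle of scalars, on which $p_1^j$ takes the value $m^ju^{2j}\ne0$. This proves the first assertion. If $\Gamma$ is cyclic, it lies in a maximal torus, and we use the $b_n(k)$ circles from the proof of Theorem~\ref{main1}(ii).
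\end{proof}

\begin{rem}
Let $M$ be a rational homology $n$-sphere with a circle action without fixed points, for example a Seifert homology $3$-sphere. Then $H^{\gr}_{j(n+1)-1}(\Diff_v(M))$ contains $\Q/\Z$ for all $j\ge1$. Indeed, the middle rows of the integral Serre spectral sequence of $\pi$ have finite exponent. So a nonzero multiple of the generator of $H^n(M;\Z)$ transgresses to an integral class $c$ with $\pi^*c=0$. This class lies in $\VV^{n+1}(\Diff_v(M))$ by Lemma~\ref{bott}, and it is nonzero on the circle by the rational Gysin sequence. Apply Lemma~\ref{detect} to $c^j$.
\end{rem}

\section{Torsion in the homology of symplectomorphism groups}\label{sec5}

In this section $(M,\omega)$ is a closed symplectic manifold of dimension $2n$. The group $G$ is either $\Ham(M,\omega)$, or $\Diff_\omega(M)$ under the assumption $H^1(M;\R)=0$.

\subsection{The coupling class and its periods}

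\begin{fact}[{see, e.g., \cite[\S3]{KM}}]\label{coupling}
There is a class $\Omega\in H^2(E;\R)$ which restricts to $[\omega]$ on the fibre and satisfies $\pi_!\Omega^{n+1}=0$.
\end{fact}

When $H^1(M;\R)=0$, this is immediate from the spectral sequence. The only obstruction to extending $[\omega]$ is $d_3[\omega]$, and $0=d_3([\omega]^{n+1})=(n+1)[\omega]^n\,d_3[\omega]$. One then normalizes by a class from the base.

Suppose that $Z\to BG$ satisfies $H^1(Z;H^1(M;\R))=0$. Then the two conditions of Fact~\ref{coupling} determine the pullback of $\Omega$ to $E_Z$. Indeed, two such classes differ by a class $\pi^*b$, and the normalization gives $(n+1)\,b\int_M\omega^n=0$.

\begin{lem}\label{periods}
The class $\Omega$ lies in $H^2_{\rm f}(E)$.
\end{lem}

\begin{proof}
Let $E':=E\times_{BG}E$, with projections $q_1,q_2$. Then $q_1$ is an $M$-bundle with the diagonal section $\Delta$. The class $\Omega':=q_2^*\Omega-q_1^*\Omega$ vanishes on $\Delta$ and restricts to $[\omega]$ on the fibre.

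Let $H\subset H_2(E';\Z)$ be generated by the classes coming from the fibre and from $\Delta$. The periods of $\Omega'$ on $H$ are those of $\omega$, so they are finitely generated. By the Serre spectral sequence, $H_2(E';\Z)/H$ is a subquotient of $H_1(E;H_1(M;\Z))$. If $G=\Ham(M,\omega)$, then $BG$ is simply connected, so this group is finitely generated. If $H^1(M;\R)=0$, it has finite exponent. In both cases all periods of $\Omega'$ lie in a finitely generated group, so $\Omega'\in H^2_{\rm f}(E')$. The lemma now follows from
\[
(q_1)_!\bigl(\Omega'^{\,n+1}\bigr)=\pi^*\pi_!\Omega^{n+1}-(n+1)\Bigl(\int_M\omega^n\Bigr)\Omega=-(n+1)\Bigl(\int_M\omega^n\Bigr)\Omega .\qedhere
\]
\end{proof}

\begin{prop}\label{rez}
For $k\ge2$, the class $\kappa_k:=\pi_!\Omega^{n+k}$ lies in $\VV^{2k}(G)$. If $\gamma$ is a circle generated by a Hamiltonian $h$ of mean zero, then
\begin{equation}\label{moment}
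\langle\gamma,\kappa_k\rangle=\pm\binom{n+k}{k}\int_Mh^k\omega^n .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{periods}, $\kappa_k$ lies in $H^{2k}_{\rm f}(BG)$. The real cohomology of $E_{BG^\delta}$ is computed by the double complex of group cochains with values in forms on $M$. So the invariant form $\omega$ defines a class $\Omega_0$ on this space, and $\Omega_0^{n+1}=0$ because $\omega^{n+1}=0$. We have $H^1(BG^\delta;H^1(M;\R))=0$, since $\Ham(M,\omega)$ is perfect \cite{Ban} and $H^1(M;\R)=0$ in the other case. By uniqueness, $\Omega$ pulls back to $\Omega_0$. Hence $\kappa_k$ vanishes on $BG^\delta$.

Over $BS^1$, uniqueness identifies $\Omega$ with the class of the equivariant form $\omega\pm uh$. Integrating its powers gives \eqref{moment}.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main3}]
\textbf{(i)} For a nontrivial action we have $h\ne0$, so \eqref{moment} is nonzero for $k=2j$. Apply Lemma~\ref{detect} with $r=1$.

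\smallskip\noindent
\textbf{(ii)} Over $B\SU(n+1)$, the bundle $E$ is the projectivization of the universal vector bundle. Let $x$ be the first Chern class of $\mathcal O(1)$. Then $\pi_!x^{n+k}=\pm s_k$, where $s_k$ is the $k$-th complete symmetric polynomial in the Chern roots. Since $s_1=0$, the class $\Omega$ restricts to a nonzero multiple of $x$. So $\kappa_2,\dots,\kappa_{n+1}$ restrict to nonzero multiples of $s_2,\dots,s_{n+1}$, which freely generate $H^*(B\SU(n+1);\R)$.

Their monomials of degree $2k$ thus span a subspace of $\VV^{2k}(G)$ of dimension $s$. Each nonzero element of it is nonzero on some circle in a maximal torus, and Lemma~\ref{detect} applies.
\end{proof}

\begin{rem}
Lemma~\ref{detect} needs only independence over $\Q$, so an irrational class $[\omega]$ can give more torsion. For example, let $M$ be a product of $r$ two-spheres whose squared areas are linearly independent over $\Q$. Applying \eqref{moment} with $k=2$ to the rotations of the factors shows that $H_3^{\gr}(\Diff_\omega(M))$ contains $(\Q/\Z)^r$.
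\end{rem}

The next corollary extends the contact result of \cite{Nos}, which is the case $(n,k)=(1,2)$.

\begin{cor}\label{contact}
Let $\alpha$ be the standard contact form on $S^{2n+1}$. Then $H^{\gr}_{2k-1}(\Diff_\alpha(S^{2n+1}))$ contains $(\Q/\Z)^s$, where $s$ is the number of partitions of $k$ with all parts at most $n+1$.
\end{cor}

\begin{proof}
The group commutes with the Reeb flow, which is the Hopf action. So the universal sphere bundle is a principal circle bundle over a $\C P^n$-bundle $\bar\pi$. Let $x$ be the integral Euler class of this circle bundle. For a flat bundle, $\alpha$ defines a connection whose curvature is locally a multiple of the Fubini--Study form of the fibre, so $x^{n+1}=0$ in real cohomology. Thus $\bar\pi_!x^{n+k}\in\VV^{2k}(\Diff_\alpha(S^{2n+1}))$ for all $k\ge1$. On $B\UU(n+1)$ these classes restrict to $\pm s_k$, and $s_1,\dots,s_{n+1}$ are algebraically independent there. We conclude as above.
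\end{proof}

\section{Comparison with $\Diff^+(M)$}\label{sec6}

We finally show that the invariant volume form is essential for odd spheres, and we state what remains open.

\subsection{Vanishing of the cyclic classes}

Let $n=\dim M$, and let $\nu:B\Gamma_n^+\to B\mathrm{GL}_n^+(\R)$ classify the normal bundle of the universal oriented Haefliger structure. We use two known results.

\begin{fact}\label{MT}
\begin{enumerate}[(i)]
\item The homotopy fibre $B\overline\Gamma_n$ of $\nu$ is $(n+1)$-connected \cite{Thu}.
\item There is a fibration $\mathcal X\to B\Diff^+(M)$ with the following properties. Lifts of a map $Z\to B\Diff^+(M)$ to $\mathcal X$ correspond to lifts along $\nu$ of the classifying map of the vertical tangent bundle of $E_Z$. The natural map from $B\Diff^+(M)^\delta$ lifts to an integral homology isomorphism $B\Diff^+(M)^\delta\to\mathcal X$. This is the equivariant Mather--Thurston theorem; see \cite[\S2]{Nar}.
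\end{enumerate}
\end{fact}

For $M=S^1$, the following theorem can be found in \cite{KMM}. Our proof adapts the lifting argument that Nariman \cite{Nar} used for free torus actions.

\begin{thm}\label{die}
Let $\gamma$ be a smooth circle action on $M$ without fixed points. Then $\theta_\gamma:\Q/\Z\to H^{\gr}_{2k-1}(\Diff^+(M))$ is zero for every $k\ge1$.
\end{thm}

\begin{proof}
The composite $B\mu\to B\Diff^+(M)^\delta\to\mathcal X$ is a lift of the restriction of $B\gamma$ to $B\mu$. It suffices to extend this lift over $BS^1$, because $BS^1$ has no homology in odd degrees. By Fact~\ref{MT}(ii), we must extend a lift along $\nu$ from $E_{B\mu}$ to $E_{BS^1}$. The obstructions lie in the groups
\[
H^{j+1}\bigl(E_{BS^1},E_{B\mu};\pi_j(B\overline\Gamma_n)\bigr),\qquad j\ge n+2 .
\]
The coefficients are constant, since $B\mathrm{GL}^+_n(\R)$ is simply connected.

The map $E_{B\mu}\to E_{BS^1}$ is pulled back from $B\mu\to BS^1$, whose homotopy fibre is $K(\Q,1)$. The reduced integral homology of this fibre is $\Q$, in degree $1$. Hence
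\[
H_i(E_{BS^1},E_{B\mu};\Z)\cong H_{i-2}(E_{BS^1};\Q)\cong H_{i-2}(M/S^1;\Q),
\]
where the last step uses that all isotropy groups are finite. Since $M/S^1$ has dimension $n-1$, these groups vanish for $i\ge n+2$. By the universal coefficient theorem, the relative cohomology with any constant coefficients vanishes in degrees at least $n+3$. So all the obstruction groups are zero.
\end{proof}

\begin{cor}
For odd $n$, the subgroups constructed in Theorem~\ref{main1} map to zero in $H^{\gr}_{2k-1}(\Diff^+(S^n))$. In particular, so does the subgroup $(\Q/\Z)^2\subset H_3^{\gr}(\Diff_v(S^3))$ of \cite{Nos}.
\end{cor}

\begin{proof}
Our subgroups are generated by circles without fixed points. The subgroup of \cite{Nos} is generated by circles of left and right translations of $\SU(2)$, which act freely.
\end{proof}

\begin{rem}
The assumption on fixed points cannot be dropped. For even $n$, the Pontryagin monomials of degree greater than $2n$ vanish on all flat $S^n$-bundles \cite{Nar}. By Lemma~\ref{detect}, $H^{\gr}_{2k-1}(\Diff^+(S^n))$ then contains $(\Q/\Z)^{b_n(k)}$ for $k>n$.
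\end{rem}

\subsection{The full torsion subgroup: a question}\label{question}

By Theorem~\ref{main1}(ii), the ranks for $S^2$ and $S^3$ cannot be improved by using other finite cyclic subgroups. We have no upper bound for torsion of a different origin.

\medskip\noindent
\textbf{Question.} Is the torsion subgroup of $H_3^{\gr}(\Diff_v(S^3))$ isomorphic to $(\Q/\Z)^2$?

\medskip
This would follow from the analogue of Milnor's conjecture \cite{Mil} for $G=\Diff_v(S^3)$, namely that $BG^\delta\to BG\simeq B\SO(4)$ is an isomorphism on homology with finite coefficients. The torsion subgroup would then be a quotient of $H_4(B\SO(4);\Q/\Z)\cong(\Q/\Z)^2$.

\appendix
\section{Proof of Proposition~\ref{bord}}\label{app}

For an $S^1$-manifold $Y$, let $Y^{(a)}$ denote the same oriented manifold with $t$ acting as $t^a$.

\begin{proof}[Proof of Proposition~\ref{bord}]
We use induction on $N$, for all $m$ at once. If $N=0$, we take the disc $D^{2m}$ with the scalar action. If $m=1$, then $\Sigma_1(\ba)$ is an $A$-fold cover of a circle. The action on it is free, since the numbers $A/a_j$ have no common factor, and hence transitive. So it bounds $D^2$ with weight $1$, and $I(D^2)=\coth u$.

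Now let $m\ge2$, and let $(\ba,a)$ be admissible. Write $a=1+cA$, and let $\ell$ be the last linear form. Put $\Sigma:=\Sigma_m(\ba)$, and regard $\ell$ as a function on $\Sigma$, so that $\ell(t\cdot y)=t^A\ell(y)$. Then
\[
\Sigma':=\Sigma_m(\ba,a)=\{(y,z)\in\Sigma\times\C\mid z^a=\ell(y)\},\qquad t\cdot(y,z)=(t^a\cdot y,\,t^Az).
\]
By general position, $0$ is a regular value of $\ell$. The submanifold $Y:=\ell^{-1}(0)$ is a copy of $\Sigma_{m-1}(\ba)$, defined by the restrictions of the $\ell_j$ to $\ker\ell$.

Let $D$ be the unit disc in $\C$ with the action of weight $A$. For small $\epsilon>0$, we identify $\{|\ell|\le\epsilon\}\subset\Sigma$ equivariantly with $Y\times D$, so that $\ell$ is $\epsilon$ times the second projection. The preimage of this set in $\Sigma'$ is $Y^{(a)}\times D$, and there $z$ is $\epsilon^{1/a}$ times the second projection.

On $X:=\{|\ell|\ge\epsilon\}\subset\Sigma$, put $s(y):=\ell(y)/|\ell(y)|$ and
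\[
\Psi(y):=\bigl(s(y)^c\cdot y,\ |\ell(y)|^{1/a}s(y)\bigr).
\]
Since $\ell(s(y)^c\cdot y)=s(y)^{a}|\ell(y)|$, the point $\Psi(y)$ lies in $\Sigma'$. The map $\Psi$ is equivariant because $1+cA=a$. It is a diffeomorphism from $X$ onto $\{|z|^a\ge\epsilon\}$, with inverse $(y,z)\mapsto(z/|z|)^{-c}\cdot y$. It preserves orientation, since $y\mapsto s(y)^c\cdot y$ has Jacobian $1+cA>0$ with respect to an invariant volume form. On the boundary it is
\[
\psi:Y\times\partial D\longrightarrow Y^{(a)}\times\partial D,\qquad\psi(y,s)=(s^c\cdot y,s).
\]
Thus, as oriented $S^1$-manifolds,
\[
\Sigma=X\cup(Y\times D),\qquad \Sigma'=X\cup_\psi(Y^{(a)}\times D).
\]

By induction, there are null-bordisms $W_1$ of $\Sigma$ and $W_0$ of $Y$ as in the proposition. The formula for $\psi$ also defines an orientation-preserving equivariant diffeomorphism $W_0\times\partial D\to W_0^{(a)}\times\partial D$. Glue $-(W_0\times D)$ to $W_1$ along $Y\times D$. Then attach $W_0^{(a)}\times D$ along $W_0\times\partial D$ by means of $\psi$, and smooth the corners. The resulting manifold $W'$ has boundary $\Sigma'$.

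The gluing regions contain no fixed points. So the fixed points of $W'$ are those of the three pieces, and
\[
I(W')=I(W_1)+\bigl[I(W_0)(au)-I(W_0)(u)\bigr]\coth(Au).
\]
Multiply by $(Aa)^{m-1}u^m$ and insert the inductive values of $I(W_1)$ and $I(W_0)$. The right side becomes the right side of \eqref{rec}, which completes the induction.
\end{proof}

\begin{thebibliography}{GRW}
\small

\bibitem[Ban]{Ban} A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem[Bot]{Bott} R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem[Bre]{Bre} G.~E.~Bredon, \emph{A $\pi_*$-module structure for $\Theta_*$ and applications to transformation groups}, Ann. of Math. 86 (1967), 434--448.

\bibitem[Cer]{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

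\bibitem[CS]{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[CHS]{CHS} S.~S.~Chern, F.~Hirzebruch and J.-P.~Serre, \emph{On the index of a fibered manifold}, Proc. Amer. Math. Soc. 8 (1957), 587--596.

\bibitem[DL]{DL} J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, J. Reine Angew. Math. 802 (2023); arXiv:2208.11507.

\bibitem[Ha1]{Ham1} H.~A.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

\bibitem[Ha2]{Ham2} H.~A.~Hamm, \emph{Exotische Sph\"aren als Umgebungsr\"ander in speziellen komplexen R\"aumen}, Math. Ann. 197 (1972), 44--56.

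\bibitem[HT]{HT} M.~W.~Hirsch and W.~P.~Thurston, \emph{Foliated bundles, invariant measures and flat manifolds}, Ann. of Math. 101 (1975), 369--390.

\bibitem[Hur]{Hur} S.~Hurder, \emph{Global invariants for measured foliations}, Trans. Amer. Math. Soc. 280 (1983), 367--391.

\bibitem[KM]{KM} J.~K\k{e}dra and D.~McDuff, \emph{Homotopy properties of Hamiltonian group actions}, Geom. Topol. 9 (2005), 121--162.

\bibitem[KeM]{KeM} M.~A.~Kervaire and J.~W.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[KS]{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[KMM]{KMM} T.~Kitano, Y.~Mitsumatsu and S.~Morita, \emph{Remarks on flat $S^1$-bundles, $C^\infty$ vs $C^\omega$}, arXiv:2308.16414.

\bibitem[Mil]{Mil} J.~Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983), 72--85.

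\bibitem[Nar]{Nar} S.~Nariman, \emph{On invariants of foliated sphere bundles}, Comment. Math. Helv. (2025), doi:10.4171/CMH/607; arXiv:2308.16310.

\bibitem[Nos]{Nos} T.~Nosaka, \emph{Chern--Simons-type $3$-cocycles and $\Q/\Z$-torsion in the third homology of discrete diffeomorphism groups}, arXiv:2601.07230.

\bibitem[Rez]{Rez} A.~G.~Reznikov, \emph{Characteristic classes in symplectic topology}, Selecta Math. (N.S.) 3 (1997), 601--642.

\bibitem[Sma]{Sma} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem[Thu]{Thu} W.~P.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem[Wol]{Wolf} J.~A.~Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
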